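\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ii}{\mathbb{I}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\JJ}{\mathsf{J}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\hs}{\widehat{\Sigma}}
\newcommand{\Kol}{\operatorname{Kol}}

\begin{document}

\begin{center}
{\bf Sharp Berry-Esseen Theorems for Character Ratios}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\bf Abstract}: Fulman gave an inductive proof of an $O(n^{-1/2})$ error term in the central limit theorem for character ratios of the symmetric group on transpositions, and conjectured the same bound for cycles of any fixed length $k$. We prove the conjecture and find the true error. It is asymptotic to an explicit constant times $n^{-1/2}$ when $k$ is odd, and to an explicit constant times $n^{-1}$ when $k$ is even. For Jack measure with parameter $\alpha\geq 1$ we show that the error has exact order $\min(1,\sqrt{\alpha}/n)$, uniformly in $n$ and $\alpha$.

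\section{Introduction}

A partition $\lambda$ of $n$ indexes an irreducible character $\chi^\lambda$ of the symmetric group $S_n$, of degree $\dim(\lambda)$. The Plancherel measure gives $\lambda$ the mass $\dim(\lambda)^2/n!$. Under this measure the character ratio $\chi^\lambda(g)/\dim(\lambda)$ is distributed as a uniformly chosen eigenvalue of the random walk generated by the conjugacy class of $g$ \cite{DS}. When $g$ is a $k$-cycle, $k\geq2$, the normalization with mean $0$ and variance $1$ is
\[ W_{n,k}=\sqrt{\frac{n!}{(n-k)!\,k}}\ \frac{\chi^\lambda(12\cdots k)}{\dim(\lambda)} . \]
Kerov \cite{K1} showed that $W_{n,k}$ is asymptotically normal for fixed $k$; proofs by the method of moments are in \cite{Ho}, \cite{IO}, \cite{Sn}. We study the error
\[ \Kol(Y)=\sup_x |\pp(Y\leq x)-\Phi(x)| \]
for $Y=W_{n,k}$. Here $\Phi$ is the standard normal distribution function, and $\varphi$ will denote its density.

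For transpositions, Fulman bounded the error by $O(n^{-1/4})$ using Stein's method \cite{F1}, and by $O(n^{-s})$ for every $s<1/2$ using martingales \cite{F3}. Shao and Su \cite{SS} reached $O(n^{-1/2})$. The paper \cite{F5} obtained this rate by induction, extended it to Jack$_\alpha$ measure for fixed $\alpha$, and conjectured that $\Kol(W_{n,k})\leq C_kn^{-1/2}$ for every $k$. For $k\geq 3$ the best bound we know of is $O(n^{-1/4})$ \cite{F4}, \cite{DF}. For Jack$_\alpha$ measure with $\alpha\geq1$, it was conjectured in \cite{F2} that the error is at most a universal constant times $\max(n^{-1/2},\sqrt\alpha/n)$. Fulman and Goldstein \cite{FG} proved this for the Wasserstein distance. For the distance considered here, Chen, Rai\v{c} and Th\`anh \cite{CRT} obtained $8.2\max(n^{-1/2},\sqrt\alpha\log n/n)$. Non-uniform bounds appear in \cite{CRT} and \cite{TT}.

This paper proves both conjectures and shows that $n^{-1/2}$ is the true rate only for cycles of odd length. Theorem \ref{main1} evaluates the limit of $\sqrt n\Kol(W_{n,k})$ for odd $k$ and of $n\Kol(W_{n,k})$ for even $k$. In particular the error for transpositions is about $0.33/n$. Theorem \ref{main2} shows that the error for Jack$_\alpha$ measure lies between two universal multiples of $\min(1,\sqrt\alpha/n)$.

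One step of the Markov chains used in earlier work changes the statistic by about $n^{-1/2}$. To see below that scale we estimate the characteristic function, treating low, intermediate and high frequencies separately. Several ingredients are borrowed. The exchangeable pair is that of \cite{F1}, \cite{F4}. Iterating a Stein identity to produce cumulants is an idea found in \cite{Ba} and \cite{NP}, and turning such an identity into a differential equation for the characteristic function is due to Tikhomirov \cite{Ti}. We also use the determinantal structure found in \cite{BOO}, \cite{J}, and a count of corners in the spirit of Vershik and Kerov \cite{VK}.

Section \ref{plancherel} treats Plancherel measure and all cycle lengths, using the algebra of conjugacy classes. Section \ref{jack} treats Jack measure, where the arguments are based on Kerov's growth process instead. In both sections $\langle x\rangle$ is the distance from $x$ to $2\pi\zz$, and $\|\cdot\|_p$ is the $L^p$ norm. We use Esseen's inequality \cite[Section XVI.3]{Fe}: if $Y$ has characteristic function $\psi$, and $G$ is $\Phi$ or an Edgeworth correction of it, with Fourier-Stieltjes transform $\widehat G$, then for all $S>0$
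\begin{equation}\label{esseen}
\sup_x|\pp(Y\leq x)-G(x)|\leq \frac1\pi\int_{-S}^S\frac{|\psi(s)-\widehat G(s)|}{|s|}\,ds+\frac{24\sup|G'|}{\pi S}.
\end{equation}

\section{Error term for Plancherel measure}\label{plancherel}

Fix $k\geq2$, and write $W=W_{n,k}$ and $\psi(s)=\ee e^{isW}$. Throughout this section $n$ is large. Constants may depend on $k$ and on other fixed integers, such as degrees and orders of moments, but not on $n$ or $s$.

Let $n^{\downarrow r}=n(n-1)\cdots(n-r+1)$. For a partition $\rho$ with $m_j(\rho)$ parts equal to $j$, put
\[ \Sigma_\rho(\lambda)=n^{\downarrow|\rho|}\,\frac{\chi^\lambda(\rho\cup1^{n-|\rho|})}{\dim(\lambda)},\qquad \deg\rho=|\rho|+m_1(\rho). \]
Thus $W=\Sigma_k/\sqrt{kn^{\downarrow k}}$. The content $c(b)$ of a box $b$ is its column number minus its row number, and we put $p_r(\lambda)=\sum_{b\in\lambda}c(b)^r$ for $r\geq0$.

Obtain $\lambda^*$ from $\lambda$ by removing a box, arriving at $\mu$ with probability $\dim(\mu)/\dim(\lambda)$, and then adding a box, arriving at $\lambda^*$ with probability $\dim(\lambda^*)/(n\dim(\mu))$. The pair $(\lambda,\lambda^*)$ is exchangeable. We write $F^*=F(\lambda^*)$ and $\LL F=n\,\ee(F^*-F|\lambda)$. Lemma \ref{known} collects the known facts that we need.

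\begin{lemma}\label{known}
\begin{enumerate}
\item The $\Sigma_\rho$ with $m_1(\rho)=0$ are orthogonal, and $\ee\Sigma_\rho^2=n^{\downarrow|\rho|}\prod_j j^{m_j(\rho)}m_j(\rho)!$.
\item (\cite[Section 4]{IO}) $\Sigma_\rho\Sigma_\tau-\Sigma_{\rho\cup\tau}$ is a linear combination, with coefficients independent of $n$, of the $\Sigma_\nu$ with $|\nu|<|\rho|+|\tau|$ and $\deg\nu\leq\deg\rho+\deg\tau$. If $\tau=(l)$ with $l\geq2$, equality of degrees can occur only when $\nu$ is obtained from $\rho$ by replacing a part $l$ by $l$ parts equal to $1$.
\item (\cite[Sections 2 and 3]{IO}) $\Sigma_l=l\,p_{l-1}+Q_l(p_0,\ldots,p_{l-2})$, where $Q_l$ is a real polynomial whose monomials have weight at most $l+1$ when $p_r$ is given weight $r+2$.
\item (\cite{F1}) If $m_1(\rho)=0$ then $\LL\Sigma_\rho=-|\rho|\Sigma_\rho$.
\end{enumerate}
\end{lemma}

Let $V_d$ be the real span of the functions $\hs_\rho=n^{-|\rho|/2}\Sigma_\rho$ with $m_1(\rho)=0$ and $|\rho|\leq d$. Thus $V_0$ consists of the constants and $V_d=0$ for $d<0$. The symbol $O_d(\epsilon)$ stands for an element of $V_d$ whose $L^2$ norm is $O(\epsilon)$. Put $\Delta=W^*-W$ and
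\[ D_jF=n\,\ee\big(\Delta^j(F^*-F)\,\big|\,\lambda\big), \]
so that $D_0=\LL$. The next lemma describes how these operators act on $V_d$.

\begin{lemma}\label{calculus} Let $F\in V_d$ and $G\in V_e$ have $L^2$ norm at most $1$, and let $p<\infty$.
\begin{enumerate}
\item $FG=O_{d+e}(1)$ and $\|F\|_p=O(1)$.
\item $\|F^*-F\|_p=O(n^{-1/2})$.
\item $D_jF=O_{d+jk}(n^{(1-j)/2})$ for $j\geq1$.
\item $D_1F=O_{d-k}(1)+O_{d+k}(n^{-1/2})$ and $D_1W=2k+O_{2k}(n^{-1/2})$.
\end{enumerate}
\end{lemma}

\begin{proof} By part 1 of Lemma \ref{known}, we may suppose that $F$ and $G$ are of the form $\hs_\rho$. If $\bar\nu$ is $\nu$ with its parts equal to $1$ deleted, then $n^{-\deg\nu/2}\Sigma_\nu$ is a bounded multiple of $\hs_{\bar\nu}$. So part 2 of Lemma \ref{known} gives $FG=O_{d+e}(1)$, and repeating this bounds the even moments of $F$. It also gives, for $l\geq2$,
\begin{equation}\label{product}
\hs_\rho\hs_l=\hs_{\rho\cup l}+O_{|\rho|-l}(1)+O_{|\rho|+l-1}(n^{-1/2}).
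\end{equation}

For the second assertion, let $\Lambda$ be the maximum of $\sqrt n$ and the absolute values of the contents of $\lambda$ and $\lambda^*$. The Robinson-Schensted correspondence gives $\pp(\lambda_1\geq r)\leq\binom nr/r!$, and the same holds for the first column. Hence $\|\Lambda\|_p=O(\sqrt n)$. Since $|p_r|,|p_r^*|\leq\Lambda^{r+2}$ and $|p_r^*-p_r|\leq2\Lambda^r$, part 3 of Lemma \ref{known} yields $\Sigma_l^*-\Sigma_l=O(\Lambda^{l-1})$. This settles the case $F=\hs_l$. The general case follows by induction on $d$ from \eqref{product} and H\"older's inequality.

Expanding $\Delta^j$, and using that $\LL$ preserves every $V_e$, shows that $D_jF\in V_{d+jk}$. Its norm is bounded using the second assertion. This proves the third.

Finally, for $F=\hs_\rho$,
\[ D_1F=\LL(WF)-W\LL F-F\LL W=(\LL+|\rho|+k)(WF). \]
The operator $\LL+|\rho|+k$ annihilates $\hs_{\rho\cup k}$, so \eqref{product} gives the first formula in the fourth assertion. In particular $D_1W$ is a constant plus $O_{2k}(n^{-1/2})$, and its mean is $-2\ee(W\LL W)=2k$.
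\end{proof}

Lemma \ref{cumulants} computes the cumulants $\kappa_r$ of $W$ to the accuracy required. Of course $\kappa_1=0$ and $\kappa_2=1$.

\begin{lemma}\label{cumulants}
\begin{enumerate}
\item (\cite{Sn}) $\kappa_r=O(n^{1-r/2})$ for each $r$.
\item $\kappa_3=0$ for even $k$, and $\kappa_3\sim k^{3/2}n^{-1/2}$ for odd $k$.
\item $\kappa_4\sim k^2(k^2-3)/n$.
\end{enumerate}
\end{lemma}

\begin{proof} The first assertion is the character factorization property of the regular representation \cite[Section 3]{Sn}.

Let $N_n=n^{\downarrow k}/k$ be the number of $k$-cycles. Taking traces in the regular representation shows that $N_n^{r/2}\ee W^r$ counts the $r$-tuples of $k$-cycles whose product is the identity. For $r=3$ and even $k$ there are none, by parity.

Suppose such a tuple acts transitively on the union of its supports, a set of size $d$. The Riemann-Hurwitz formula gives $2d-2\leq r(k-1)$. When equality holds, Liu and Osserman \cite{LO} show that the number of such tuples in $S_d$, up to simultaneous conjugation, is $1$ for $r=3$ and $k(d+1-k)=k^2$ for $r=4$. The centralizer of the tuple acts freely on the $d$ points and preserves the support of each cycle. It is therefore trivial, since $k$ is coprime to $d=(3k-1)/2$, respectively to $d=2k-1$. So the number of transitive triples in $S_n$ is asymptotic to $n^{(3k-1)/2}$ for odd $k$, and the number of transitive quadruples is asymptotic to $k^2n^{2k-1}$.

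Every triple is transitive, which gives $\kappa_3$. A quadruple that is not transitive consists of two pairs of mutually inverse cycles with disjoint supports. There are $3N_nN_{n-k}=3N_n^2(1-k^2/n+O(n^{-2}))$ of these. Thus $\kappa_4=\ee W^4-3\sim(k^4-3k^2)/n$.
\end{proof}

The next three lemmas estimate $\psi$. The first is useful when $s$ is at most a small power of $n$.

\begin{lemma}\label{low} Let $\Psi(s)=-s^2/2+\kappa_3(is)^3/6+\kappa_4s^4/24$. There is a constant $A$ such that for $|s|\leq n^{1/10}$,
\[ \psi(s)=e^{\Psi(s)}+O\big(n^{-3/2}|s|(1+|s|)^A\big). \]
\end{lemma}

\begin{proof} We claim that for all integers $N\geq0$ and $d$ there is an $A$ with the following property. If $Y=O_d(1)$, there are numbers $b_0,\ldots,b_A=O(1)$ such that for every fixed $B\geq 0$ and all smooth $h$,
\begin{equation}\label{expansion}
\ee[Yh(W)]=\sum_{j=0}^Ab_j\,\ee h^{(j)}(W)+O\Big(n^{-N/2}\max_{j\leq A}\sup_x\frac{|h^{(j)}(x)|}{(1+|x|)^B}\Big).
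\end{equation}
This is trivial if $N=0$ or $d<0$. We use induction on $N$, and for given $N$ induction on $d$.

By part 4 of Lemma \ref{known}, $Y=\ee Y-\LL F$ with $F=O_d(1)$. Exchangeability gives
\[ \ee[Yh(W)]=\ee Y\,\ee h(W)+\frac n2\,\ee\big[(F^*-F)(h(W^*)-h(W))\big]. \]
By Taylor's theorem and parts 1 and 2 of Lemma \ref{calculus}, the last term is
\[ \frac12\sum_{j=1}^N\frac1{j!}\,\ee\big[D_jF\cdot h^{(j)}(W)\big] \]
up to an error of the form allowed in \eqref{expansion}. By parts 3 and 4 of that lemma, each $D_jF$ is $O_{d-k}(1)+n^{-1/2}O_{d+jk}(1)$. Apply the claim for $(N,d-k)$ to the first summand and the claim for $(N-1,d+jk)$ to the second. This proves \eqref{expansion}.

Take $Y=W$ and $N=3$; we may assume $A\geq3$. For polynomial $h$ one has the exact identity $\ee[Wh(W)]=\sum_j\kappa_{j+1}\ee h^{(j)}(W)/j!$. Comparing it with \eqref{expansion} for $h=1,x,\ldots,x^A$ in turn shows that $b_j=\kappa_{j+1}/j!+O(n^{-3/2})$. By Lemma \ref{cumulants}, $b_j=O(n^{-3/2})$ for $j\geq4$. The choice $h(x)=e^{isx}$ now gives
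\[ \psi'(s)=\Psi'(s)\psi(s)+O\big(n^{-3/2}(1+|s|)^A\big). \]
Since $\operatorname{Re}\Psi$ decreases on $[0,n^{1/10}]$, integrating $(e^{-\Psi}\psi)'$ from $0$ proves the lemma.
\end{proof}

At intermediate frequencies we use the fact that $e^{isW}$ is nearly an eigenfunction of $\LL$ with the large eigenvalue $-ks^2$.

\begin{lemma}\label{middle} For each $N\geq 1$ and $1\leq s\leq\sqrt n$, one has $\psi(s)=O\big((1/s+s/\sqrt n)^N\big)$.
\end{lemma}

\begin{proof} Let $a_d\leq 1$ be the supremum of $|\ee[Fe^{isW}]|$ over $F\in V_d$ with $\|F\|_2\leq1$, so that $a_0=|\psi(s)|$. By Taylor's theorem and Lemma \ref{calculus},
\[ \LL e^{isW}=e^{isW}\sum_{j=1}^{N+1}\frac{(is)^j}{j!}D_{j-1}W+E,\qquad\|E\|_2=O\big(s^2(s/\sqrt n)^N\big). \]
By the same lemma, the real and imaginary parts of $ks^2$ plus the sum are $O_{(N+1)k}(s+s^3/\sqrt n)$. Substitute this into the identity $\ee[F\LL e^{isW}]=\ee[e^{isW}\LL F]$ and divide by $ks^2$. The result is
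\[ a_d\leq C(1/s+s/\sqrt n)\,a_{d+(N+1)k}+C(s/\sqrt n)^N. \]
Iterating $N$ times from $d=0$ completes the proof.
\end{proof}

For high frequencies we let the size of $\lambda$ be Poisson with mean $n$, and denote expectation in this model by $\widetilde\ee$. By \cite{BOO}, \cite{J}, the set $\{\lambda_j-j:j\geq1\}$ is then a determinantal process on $\zz$. Its kernel is
\[ \JJ(x,y)=\sum_{r\geq1}J_{x+r}(2\sqrt n)J_{y+r}(2\sqrt n), \]
where $J_x$ is the Bessel function. The sequences $(J_{x+r}(2\sqrt n))_{x\in\zz}$ are real and orthonormal, so $\JJ$ is a real orthogonal projection on $\ell^2(\zz)$. Its convergence to the discrete sine kernel \cite[Section 3]{BOO} gives
\begin{equation}\label{sine}
\JJ(x-1,x)=\frac{\sqrt{4-x^2/n}}{2\pi}+o(1)\quad\text{uniformly for }|x|\leq\sqrt n.
\end{equation}

\begin{lemma}\label{high} Let $s_k=\pi\sqrt{kn^{\downarrow k}}/k!$. There is $c>0$ such that $\psi(s)=O(e^{-cn^{1/6}})$ for $n^{1/3}\leq s\leq s_k$.
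\end{lemma}

\begin{proof} We first show that for every real function $f$ on $\zz$,
\begin{equation}\label{det}
\Big|\widetilde\ee\exp\Big(i\sum_{b\in\lambda}f(c(b))\Big)\Big|\leq\exp\Big(-c\sum_{|x|\leq\sqrt n}\langle f(x)\rangle^2\Big).
\end{equation}
Choose $F$ with $F(x)-F(x-1)=f(x)$, and let $F_M$ equal $F$ on $[-M,M]$ and $0$ elsewhere. As soon as $M$ exceeds the numbers of rows and columns of $\lambda$, the sum $\sum_bf(c(b))$ differs from $\sum_jF_M(\lambda_j-j)$ by a constant not depending on $\lambda$. So the left side of \eqref{det} is the limit as $M\to\infty$ of $|\det(1+(U-1)\JJ)|$, where $U$ is multiplication by $e^{iF_M}$.

This determinant is that of $\JJ U\JJ$ on the range of $\JJ$. Hence, with $B=(1-\JJ)U\JJ$ and $\|\cdot\|_{HS}$ the Hilbert-Schmidt norm,
\[ |\det(1+(U-1)\JJ)|^2=\det(1-B^*B)\leq\exp(-\|B\|_{HS}^2). \]
The commutator $U\JJ-\JJ U$ is $B$ minus its transpose, and these two operators are orthogonal. Therefore
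\[ 2\|B\|_{HS}^2=\sum_{x,y}\JJ(x,y)^2\,\big|e^{iF_M(x)}-e^{iF_M(y)}\big|^2. \]
Keeping only the terms with $y=x-1$ and $|x|\leq\sqrt n$, and using \eqref{sine}, proves \eqref{det}.

Now put $t=s/\sqrt{kn^{\downarrow k}}\leq\pi/k!$, so that $sW=kt\,p_{k-1}+tQ_k(\mathbf p)$ with $\mathbf p=(p_0,\ldots,p_{k-2})$. On partitions of $n$ the integer vector $\mathbf p$ takes at most $n^C$ values $v$, and
\[ \psi(s)=\frac{n!\,e^n}{n^n}\sum_ve^{itQ_k(v)}\,\widetilde\ee\big[e^{iktp_{k-1}}\ii(\mathbf p=v)\big]. \]
Each indicator is the average of $e^{i\theta\cdot(\mathbf p-v)}$ over $\theta\in[0,2\pi]^{k-1}$. By \eqref{det}, it is thus enough to show that $\sum_{|x|\leq\sqrt n}\langle f(x)\rangle^2\geq cn^{1/6}$ for every real polynomial $f$ with leading term $ktx^{k-1}$.

Let $h$ be the largest integer in $[1,\sqrt n/k]$ with $k!\,th^{k-1}\leq\pi$. Then
\[ \langle k!\,th^{k-1}\rangle\geq c\min(1,s/\sqrt n)\geq cn^{-1/6}. \]
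The $(k-1)$st difference of $f$ with step $h$ is the constant $k!\,th^{k-1}$. So for each integer $x\in[-\sqrt n,0]$, one of the numbers $\langle f(x+jh)\rangle$, $0\leq j<k$, is at least $2^{1-k}cn^{-1/6}$. Squaring and summing over $x$ gives the required bound.
\end{proof}

We can now prove the first main result. It contains the conjecture of \cite{F5}.

\begin{theorem}\label{main1} Let $k\geq2$ be fixed and let $\lambda$ have the Plancherel distribution on partitions of $n$.
\begin{enumerate}
\item If $k$ is odd, then
\[ \lim_{n\to\infty}\sqrt n\,\Kol(W_{n,k})=\frac{k^{3/2}}{6\sqrt{2\pi}}. \]
\item If $k\geq4$ is even, then
\[ \lim_{n\to\infty}n\,\Kol(W_{n,k})=\frac{k^2(k^2-3)}{24}\max_x|x^3-3x|\,\varphi(x). \]
\item For transpositions,
\[ \lim_{n\to\infty}n\,\Kol(W_{n,2})=\max_x\Big(\frac1{\sqrt2}+\frac{|x^3-3x|}6\Big)\varphi(x). \]
\end{enumerate}
\end{theorem}

\begin{proof} Let
\[ G(x)=\Phi(x)-\varphi(x)\Big(\frac{\kappa_3}6(x^2-1)+\frac{\kappa_4}{24}(x^3-3x)\Big), \]
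so that $\widehat G(s)=e^{-s^2/2}(1+\kappa_3(is)^3/6+\kappa_4s^4/24)$. For $|s|\leq n^{1/10}$ one has
\[ e^{\Psi(s)}-\widehat G(s)=O\big((\kappa_3^2s^6+\kappa_4^2s^8)e^{-s^2/4}\big). \]
Put $\gamma=1/(10(A+2))$, with $A$ as in Lemma \ref{low}, and apply that lemma for $|s|\leq n^\gamma$. For $n^\gamma\leq|s|\leq s_k$, Lemmas \ref{middle} and \ref{high} show that $\psi(s)$ is smaller than any power of $1/n$. Hence
\begin{equation}\label{integral}
\int_{-s_k}^{s_k}\Big(1+\frac1{|s|}\Big)|\psi(s)-\widehat G(s)|\,ds=O(\kappa_3^2+n^{-7/5}).
\end{equation}
As $s_k$ has order $n^{k/2}$, inequality \eqref{esseen} gives
\[ \sup_x|\pp(W\leq x)-G(x)|=O(\kappa_3^2+n^{-7/5}+n^{-k/2}). \]
The first two assertions follow from Lemma \ref{cumulants}, since $|x^2-1|\varphi(x)$ is largest at $x=0$.

If $k=2$, then $W=p_1/\sigma$ with $\sigma=\binom n2^{1/2}$. The content sum $p_1$ is an integer and $s_2=\pi\sigma$. So Fourier inversion and \eqref{integral} give the local limit theorem
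\begin{equation}\label{local}
\sigma\,\pp(p_1=j)=G'(j/\sigma)+O(n^{-7/5})\quad\text{uniformly in }j\in\zz.
\end{equation}
The tenth moment of $W$ is bounded, so $\pp(|W|>n^{1/5})=O(n^{-2})$. Sum \eqref{local} over those $j\leq\sigma x$ with $|j|\leq\sigma n^{1/5}$ and use the midpoint rule. Writing $\{\cdot\}$ for the fractional part, we find that uniformly in $x$,
\begin{align*}
\pp(W\leq x)&=G\Big(\frac{\lfloor\sigma x\rfloor+1/2}\sigma\Big)+O(n^{-6/5})\\
&=\Phi(x)+\frac{\varphi(x)}n\Big(\sqrt2\big(\tfrac12-\{\sigma x\}\big)-\frac{x^3-3x}6\Big)+o(1/n).
\end{align*}
The quantity $\{\sigma x\}$ runs through $[0,1)$ on every interval of length $1/\sigma$, and the third assertion follows.
\end{proof}

\section{Error term for Jack measure}\label{jack}

For a box $b$ of $\lambda$, let $a(b)$ and $l(b)$ be the numbers of boxes to its right and below it, and put $h(b)=\alpha a(b)+l(b)$. The Jack$_\alpha$ measure gives a partition $\lambda$ of $n$ the mass
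\begin{equation}\label{jackdef}
\frac{\alpha^nn!}{\prod_{b\in\lambda}(h(b)+1)(h(b)+\alpha)}.
\end{equation}
In this section the content of the box in row $j$ and column $l$ means $c(b)=\alpha(l-1)-(j-1)$. The statistic studied in \cite{F2}, \cite{F5}, \cite{FG}, \cite{CRT} is
\[ T_{n,\alpha}=\frac1\sigma\sum_{b\in\lambda}c(b),\qquad\sigma=\sqrt{\alpha\binom n2}. \]
For $\alpha=1$ it is $W_{n,2}$ under Plancherel measure. Transposing $\lambda$ shows that $T_{n,1/\alpha}$ has the law of $-T_{n,\alpha}$, so nothing is lost by assuming $\alpha\geq1$.

\begin{theorem}\label{main2} There are universal constants $c,C>0$ such that for all $n\geq2$ and $\alpha\geq1$,
\[ c\min\Big(1,\frac{\sqrt\alpha}n\Big)\leq\Kol(T_{n,\alpha})\leq C\min\Big(1,\frac{\sqrt\alpha}n\Big). \]
\end{theorem}

The upper bound implies the one conjectured in \cite{F2}, and shows that its term $n^{-1/2}$ can be dropped. From now on no constant depends on $n$ or $\alpha$. We write
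\[ T=T_{n,\alpha},\quad\psi(s)=\ee e^{isT},\quad L=n/\sqrt\alpha,\quad R=\max(\sqrt{\alpha n},\alpha). \]
Until the final proof we assume that $L$ exceeds a large universal constant. Since $n\geq L$, this makes $n$ large too.

Kerov's growth process \cite{K2} is a Markov chain $\emptyset=\lambda(0),\lambda(1),\ldots$ which adds one box at a time, and in which $\lambda(j)$ has the Jack$_\alpha$ distribution. Let $X_j$ be the content of the $j$th box and $Y_j=X_1+\cdots+X_j$, so that $T=Y_n/\sigma$. Let $\mm_\mu$ be the law of the content of the box added to $\mu$, and write $\mu+y$ for $\mu$ with a box of content $y$ added. The contents of the boxes that can be added to a partition are $\alpha$-separated, meaning that any two differ by at least $\alpha$. The same is true of the boxes that can be removed. Put
\begin{gather*}
G_\mu(z)=\int\frac{\mm_\mu(dx)}{z-x},\qquad g_\mu(t)=\int e^{itx}\,\mm_\mu(dx),\\
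M_r(\mu)=\int x^r\,\mm_\mu(dx).
\end{gather*}
We need three known properties of this process.

\begin{lemma}\label{growth}
\begin{enumerate}
\item (\cite{K2}) $G_\emptyset(z)=1/z$ and $G_{\mu+y}(z)=G_\mu(z)w(z-y)$, where
\[ w(z)=1+\frac\alpha{(z-\alpha)(z+1)}. \]
\item (\cite{K2}) The probability of adding a given addable box to $\mu$ is
\[ \prod_{\rm row}\frac{h(b)+1}{h(b)+\alpha+1}\ \prod_{\rm column}\frac{h(b)+\alpha}{h(b)+\alpha+1}. \]
The products are over the boxes $b$ of $\mu$ in the row and in the column of the new box, and $h(b)$ is computed in $\mu$.
\item (\cite{F3}) $\ee(X_n|Y_n)=2Y_n/n$.
\end{enumerate}
\end{lemma}

Multiply the recursion in part 1 by an entire function $f$ and integrate over a large circle. This gives
\begin{equation}\label{divided}
\int f\,d\mm_{\mu+y}-\int f\,d\mm_\mu=\alpha\int f[x,y+\alpha,y-1]\,\mm_\mu(dx),
\end{equation}
where the brackets denote a divided difference. For $f(x)=e^{itx}$ with $t\geq0$, it reads
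\begin{equation}\label{volterra}
g_{\mu+y}(t)=g_\mu(t)+\int_0^t\omega(u)e^{iuy}g_\mu(t-u)\,du,
\end{equation}
where $\omega(u)=-\alpha\int_0^ue^{i\alpha v-i(u-v)}dv$. Note that $|\omega(u)|\leq\alpha u$. For $f(x)=x^r$ with $r\leq4$, it gives the following known formulas, in which $j=|\mu|$ and the sums are over $b\in\mu$:
\begin{gather}
M_1=0,\qquad M_2=\alpha j,\qquad M_3=2\alpha\sum c(b)+\alpha(\alpha-1)j,\label{m123}\\
M_4=\alpha^2\binom{j+1}2+\alpha(\alpha-1)^2j+3\alpha\sum\big(c(b)^2+(\alpha-1)c(b)\big).\label{m4}
\end{gather}
Lemma \ref{moments} records moment bounds that are uniform in $\alpha$.

\begin{lemma}\label{moments} Let $j\leq n$, and let $r\geq2$ be an integer.
\begin{enumerate}
\item $\ee|X_j|^r\leq C_r\,\alpha nR^{r-2}$.
\item $\ee M_4(\lambda(j))=2\alpha^2j^2+O(\alpha^3n)$.
\item $\|M_4(\lambda(j))-\ee M_4(\lambda(j))\|_r\leq C_r\,\alpha\sqrt n\,R^2$.
\end{enumerate}
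\end{lemma}

\begin{proof} The first assertion holds for $r=2$ by \eqref{m123}. For even $r\geq4$, equation \eqref{divided} and induction on $r$ give
\[ \ee X_{j+1}^r-\ee X_j^r\leq C_r\alpha(\ee X_j^{r-2}+\alpha^{r-2})\leq C_r'\alpha R^{r-2}, \]
and we sum over $j$. Odd $r$ follows from the Cauchy-Schwarz inequality.

The second assertion is immediate from \eqref{m123} and \eqref{m4}. These formulas also show that $M_4(\lambda(j))$ minus its mean is $3\alpha$ times the sum over $l\leq j$ of the martingale differences $X_l^2-\alpha(l-1)+(\alpha-1)X_l$. Each of these has $L^r$ norm $O(R^2)$, so Burkholder's inequality gives the third assertion.
\end{proof}

The following is the counterpart of Lemma \ref{low}. Put $\kappa=(\alpha-1)/\sigma$, and note that $\kappa\leq2/L$.

\begin{lemma}\label{low2} There is a universal constant $A$ such that for $|s|\leq L^{1/10}$,
\[ \psi(s)=\exp\Big(-\frac{s^2}2-\frac{i\kappa s^3}6+\frac{s^4}{6n}\Big)+O\big(L^{-3/2}|s|(1+|s|)^A\big). \]
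\end{lemma}

\begin{proof} Let $O^*(\epsilon)$ denote a quantity bounded by $C\epsilon(1+|s|)^A$ for some universal $C$ and $A$. Write $T=U+\xi$ with $\xi=X_n/\sigma$, and let $m_r=\ee(\xi^r|\lambda(n-1))$. By \eqref{m123} and Lemma \ref{moments}, $m_1=0$ and
\begin{gather*}
\frac n2m_2=1,\qquad\frac n2m_3=\kappa+\frac{2U}{n-1},\qquad\Big\|\frac n2m_4-\frac4n\Big\|_1=O(L^{-3/2}),\\
n\,\ee|\xi|^r=O\big((R/\sigma)^{r-2}\big)=O(L^{1-r/2}).
\end{gather*}
Part 3 of Lemma \ref{growth} gives $\psi'(s)=\frac{in}2\ee[\xi e^{is\xi}e^{isU}]$. Expanding $e^{is\xi}$, we obtain
\begin{equation}\label{ode}
\psi'(s)=\Big(-s-\frac{i\kappa s^2}2+\frac{2s^3}{3n}\Big)\ee e^{isU}-\frac{is^2}{n-1}\ee[Ue^{isU}]+O^*(L^{-3/2}).
\end{equation}
Similarly $\psi(s)=(1-s^2/n)\ee e^{isU}+O^*(L^{-3/2})$, so that
\[ \ee e^{isU}=(1+s^2/n)\psi(s)+O^*(L^{-3/2}). \]
In particular \eqref{ode} implies $\psi'(s)=-s\psi(s)+O^*(L^{-1})$. Since $\ee\xi^2=2/n$, it follows that
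\[ \ee[Ue^{isU}]=-i\psi'(s)+O^*(n^{-1/2})=is\psi(s)+O^*(L^{-1/2}). \]
When the last two displays are substituted into \eqref{ode}, the terms $\mp s^3\psi(s)/n$ cancel. What remains is
\[ \psi'(s)=\Big(-s-\frac{i\kappa s^2}2+\frac{2s^3}{3n}\Big)\psi(s)+O^*(L^{-3/2}), \]
and we integrate as in Lemma \ref{low}.
\end{proof}

To bound $\psi$ at larger frequencies we look only at the last $m$ boxes. The next lemma says that they behave almost independently when $\alpha m^2t^2$ is small.

\begin{lemma}\label{steps} Let $\mu$ be a partition of $j$, let $t>0$, and let $N\geq1$ and $m> 2N$. Then
\[ \big|\ee\big(e^{it(Y_{j+m}-Y_j)}\,\big|\,\lambda(j)=\mu\big)\big|\leq2|g_\mu(t)|^{m-2N}+(3\cdot4^N\alpha m^2t^2)^N. \]
\end{lemma}

\begin{proof} Put $\eta=4^N\alpha m^2t^2$ and $\rho=|g_\mu(t)|^{m-2N}$. We may assume $\eta\leq1/3$. The operator $\A F(\nu)=\int e^{ity}F(\nu+y)\,\mm_\nu(dy)$ is a contraction for the supremum norm, and we must bound $\A^m1(\mu)$.

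Call $F(\nu)=\prod_{a=1}^rg_\nu(t_a)$ a monomial of length $r$ and level $l$ if $0\leq t_a\leq2^lt$ for all $a$, and $t_a=t$ for all but at most $2l$ indices. By \eqref{volterra}, $\A F(\nu)$ is $g_\nu(t)F(\nu)$ plus the sum, over nonempty $J\subset\{1,\ldots,r\}$, of
\[ \int g_\nu\Big(t+\sum_{a\in J}u_a\Big)\prod_{a\notin J}g_\nu(t_a)\prod_{a\in J}g_\nu(t_a-u_a)\,\omega(u_a)\,du_a, \]
where $u_a$ ranges over $[0,t_a]$. The terms with $|J|=e$ together form an integral of monomials of length $r+1$ and level $l+e$ against a complex measure. If $r\leq m$ and $l<N$, this measure has total variation at most $\binom me(4^N\alpha t^2)^e\leq\eta^e/m$.

Let $b_l\leq1$ be the supremum of $|\A^{m-r}F(\mu)|$ over $0\leq r\leq m$ and monomials $F$ of length $r$ and level $l$. For $l<N$, apply the decomposition above to $F$, then to $g(t)F$, and so on, $m-r$ times in all. The term left at the end is $g_\mu(t)^{m-r}F(\mu)$, which has modulus at most $\rho$. Hence
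\[ b_l\leq\rho+\sum_{e\geq1}\eta^eb_{l+e}. \]
The bound $b_l\leq2\rho+(2\eta)^{N-l}$ is trivial for $l\geq N$, and this inequality extends it to $l<N$ by downward induction. The case $l=0$ proves the lemma.
\end{proof}

We must also know that the added contents rarely fall in a sparse set. The proof of this compares the growth process with its time reversal.

\begin{lemma}\label{sparse} Suppose $\alpha\leq n$ and $K\geq1$, and let $J$ be a finite set of integers greater than $n/2$. For $j\in J$, let $B_j\subset[-KR,KR]$ be a set determined by $\lambda(0),\ldots,\lambda(j-1)$ and by randomness independent of the growth process. Suppose that every $\alpha$-separated subset of $B_j$ has at most $\beta R/\alpha$ elements. Then
\[ \pp(X_j\in B_j\text{ for all }j\in J)\leq(6K\beta)^{|J|/2}. \]
\end{lemma}

\begin{proof} Let $u_j$ be the probability of the step from $\lambda(j-1)$ to $\lambda(j)$, and let $d_j$ be the probability of the opposite step in the time-reversed chain. Then $u_jd_j$ is $u_j^2$ times the mass of $\lambda(j-1)$ divided by the mass of $\lambda(j)$. By \eqref{jackdef} and part 2 of Lemma \ref{growth}, with $h=h(b)$,
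\[ j\,u_jd_j=\prod_{\rm row}\frac{(h+1)(h+2\alpha)}{(h+\alpha+1)(h+\alpha)}\ \prod_{\rm column}\Big(1+\frac{\alpha-1}{(h+1)(h+\alpha+1)}\Big). \]
The row factors are at most $1$. The column factors decrease in $h$, and the boxes in the column have $h\geq l(b)=0,1,2,\ldots$. So their product is at most
\[ \prod_{l\geq0}\frac{(l+\alpha)(l+2)}{(l+\alpha+1)(l+1)}=\alpha. \]
Thus $u_jd_j\leq2\alpha/n$ for $j\in J$.

Given the past, the mean of $\ii(X_j\in B_j)/u_j$ is the number of addable boxes with content in $B_j$. Given $\lambda(j),\lambda(j+1),\ldots$, the mean of $\ii(|X_j|\leq KR)/d_j$ is the number of removable boxes with content in $[-KR,KR]$, which is at most $3KR/\alpha$. Successive conditioning, on the past in the first case and on the future in the second, gives
\begin{gather*}
\ee\prod_{j\in J}\frac{\ii(X_j\in B_j)}{u_j}\leq\Big(\frac{\beta R}\alpha\Big)^{|J|},\\
\ee\prod_{j\in J}u_j\,\ii(|X_j|\leq KR)\leq\Big(\frac{6KR}n\Big)^{|J|}.
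\end{gather*}
Since $R^2=\alpha n$, the result follows from the Cauchy-Schwarz inequality.
\end{proof}

The main example is the set $B(\theta)=\{x:|x|\leq KR,\ \langle tx-\theta\rangle\leq\delta\}$, where $0<\delta\leq1$. It is covered by at most $2+KRt$ intervals of length $2\delta/t$, so for this set one may take
\begin{equation}\label{bohr}
\beta=\Big(K+\frac2{tR}\Big)(\alpha t+2\delta).
\end{equation}
We use this first to control the factor $|g_\mu(t)|$ in Lemma \ref{steps}.

\begin{lemma}\label{onestep} There are universal $\epsilon,c>0$ with the following property. If $n/2\leq j\leq n$, $0<t\leq\epsilon/\alpha$ and $\alpha t^2\leq n^{-1/10}$, then
\[ \pp\big(|g_{\lambda(j)}(t)|>1-c\min(1,\alpha nt^2)\big)=O(n^{-2}). \]
\end{lemma}

\begin{proof} By Lemma \ref{moments}, $M_4(\lambda(j))\leq C\alpha nR^2$ outside an event of probability $O(n^{-2})$. Taylor's theorem for the cosine gives $|g(t)|^2\leq1-t^2M_2+t^4M_4/3$. So there is $\epsilon_0>0$ such that, outside this event, $|g_{\lambda(j)}(t)|^2\leq1-\alpha nt^2/4$ whenever $tR\leq\epsilon_0$.

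Now suppose $tR>\epsilon_0$. If $\epsilon<\epsilon_0$, this forces $R>\alpha$, that is, $\alpha<n$. Take $K=3$, and choose $\epsilon$ and $\delta$ so small that \eqref{bohr} gives $18\beta\leq1/16$. Put $\zeta=(1-\cos\delta)/8$ and $m=\lceil\log^2n\rceil$. Let $E$ be the event that $|g_{\lambda(j)}(t)|>1-\zeta$, and let $\theta$ be the argument of $g_{\lambda(j)}(t)$.

By \eqref{volterra}, adding a box changes $g(t)$ by at most $\alpha t^2/2$. So on $E$ we have $\operatorname{Re}(e^{-i\theta}g_{\lambda(l)}(t))\geq1-2\zeta$ for $j\leq l<j+m$. On $E$, given $\lambda(0),\ldots,\lambda(l)$, Markov's inequality then bounds the probability that $\langle tX_{l+1}-\theta\rangle>\delta$ by $1/4$. Chebyshev's inequality bounds the probability that $|X_{l+1}|>3R$ by $2/9$. Hence by Lemma \ref{sparse},
\[ 2^{-m}\pp(E)\leq\pp\big(X_{j+1},\ldots,X_{j+m}\in B(\theta)\big)\leq4^{-m}. \]
Thus $\pp(E)\leq2^{-m}=O(n^{-2})$.
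\end{proof}

These lemmas miss the highest frequencies when $\alpha$ is small. There we run the last steps twice and exchange boxes between the two runs.

\begin{lemma}\label{switch} There is a universal $\epsilon>0$ such that $\ee e^{itY_n}=O(n^{-2})$ whenever $\alpha\leq n^{1/10}$ and $1/R\leq t\leq\epsilon/\alpha$.
\end{lemma}

\begin{proof} Put $m=\lceil\log^2n\rceil$, $D=n^{1/4}$, $\eta=4\alpha/D^2$ and $\mu=\lambda(n-m)$. Then $|w(z)-1|\leq\eta$ for real $|z|>D$, and $m^2\eta\to0$. Let $x_a=X_{n-m+a}$ for $1\leq a\leq m$. Let $x'=(x'_1,\ldots,x'_m)$ be a copy of $x=(x_1,\ldots,x_m)$ which is conditionally independent given $\mu$. Let $I$ be the set of indices $a$ such that $x_a$ and $x_a'$ are both at distance more than $D$ from all $x_j$ and $x_j'$ with $j\neq a$.

Write $P_\mu(\cdot)$ for the probability that the process started at $\mu$ adds a given sequence of contents. Once $x_1,\ldots,x_{j-1}$ have been added, the chance of adding $x_j$ is the residue of $G_\mu(z)\prod_{l<j}w(z-x_l)$ at $z=x_j$. Any factor with $|x_j-x_l|>D$ is analytic and nonzero there, so it can be taken out of the residue. By induction on the length of the sequence,
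\[ P_\mu(x)=P_\mu\big((x_j)_{j\notin I}\big)\prod_{a\in I}\mm_\mu(\{x_a\})\prod_{\substack{l<j\\ \{l,j\}\cap I\neq\emptyset}}w(x_j-x_l). \]
The same identity holds for $x'$, and for any sequence obtained by exchanging $x_a$ with $x'_a$ at some indices $a\in I$. These exchanges do not alter $I$. In $P_\mu(x)P_\mu(x')$ they affect only the factors $w$.

Condition on $\mu$ and on the orbit of $(x,x')$ under the exchanges, and index the orbit by signs $\tau\in\{\pm1\}^I$. The conditional law of $\tau$ is proportional to a product of at most $m^2$ factors $1+v_e(\tau)$, where $|v_e|\leq\eta$ and each $v_e$ depends on at most two signs. Up to a constant phase, $e^{itY_n}$ equals $\prod_{a\in I}e^{i\tau_a\theta_a}$, where $\theta_a=t(x_a-x_a')/2$.

Put $\rho_a=\max(1/2,|\cos\theta_a|)$. Expand $\prod_e(1+v_e)$, multiply by $\prod_ae^{i\tau_a\theta_a}$, and average over uniform signs. A term with $r$ factors $v_e$ leaves all but at most $2r$ signs free, so it contributes at most $(4\eta)^r\prod_a\rho_a$. The conditional expectation of $e^{itY_n}$ therefore has modulus at most $(1+4\eta)^{m^2}(1-\eta)^{-m^2}\prod_a\rho_a$, and so
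\begin{equation}\label{cube}
|\ee e^{itY_n}|\leq2\,\ee\prod_{a\in I}\rho_a.
\end{equation}

It remains to show that many of the $\rho_a$ are bounded away from $1$. Let $K=2^{20}$. Call an entry of the list $x_1,\ldots,x_m,x_1',\ldots,x_m'$ large if its modulus exceeds $KR$, and crowded if it is within $D$ of an earlier entry. Call $x_a'$ resonant if $\langle t(x_a'-x_a)\rangle\leq\delta$. Consider five counts: the large entries of $x$ and of $x'$; the crowded entries of $x$ and of $x'$ that are not large; and the resonant entries that are not large. We claim that each count is less than $m/20$, except with probability $2^{-m}$.

Take a union bound over the at most $2^m$ index sets of size $\lceil m/20\rceil$. For large entries, Chebyshev's inequality at each step gives the bound $2^mK^{-m/10}=2^{-m}$. For the other counts, Lemma \ref{sparse} gives $2^m(6K\beta)^{m/40}$, which suffices if $6K\beta\leq2^{-80}$. (When applying the lemma to $x'$, regard $x$ as a function of $\mu$ and independent randomness.) For crowded entries we may take $\beta=2m(\alpha+2D)/R$, which tends to $0$. For resonant entries \eqref{bohr} allows $\beta=(K+2)(\epsilon+2\delta)$. So the claim holds if $\epsilon$ and $\delta$ are small universal constants.

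Suppose all five counts are less than $m/20$. Then at most $m/5$ entries are crowded and at most $m/10$ are resonant. The entries that are not crowded are more than $D$ apart, so a crowded entry is within $D$ of at most two of them. Hence at most $3m/5$ entries are within $D$ of another entry, and $|I|\geq2m/5$. At least $3m/10$ indices $a\in I$ therefore have $\rho_a\leq\cos(\delta/2)$. By \eqref{cube},
\[ |\ee e^{itY_n}|\leq2\cos(\delta/2)^{3m/10}+10\cdot2^{-m}=O(n^{-2}). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}] First suppose that $L\leq L_0$, where $L_0$ is a large universal constant. The upper bound is then trivial. By part 2 of Lemma \ref{growth}, $\lambda$ is a single column with probability
\[ \prod_{j=1}^{n-1}\frac{\alpha}{\alpha+j}\geq e^{-L^2/2}. \]
So $T$ has an atom of at least this mass, and $\Kol(T)\geq\frac12e^{-L_0^2/2}$.

Now let $L>L_0$. Put $\gamma=1/(10(A+2))$, with $A$ as in Lemma \ref{low2}. Let $\epsilon\leq1$ be small enough for Lemmas \ref{onestep} and \ref{switch}. We claim that
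\begin{equation}\label{decay}
\psi(s)=O(L^{-2})\quad\text{for }L^\gamma\leq s\leq\epsilon\sigma/\alpha.
\end{equation}
Write $t=s/\sigma$, so that $t\leq\epsilon/\alpha$ and $\alpha n^2t^2\geq s^2$. If $\alpha t^2>n^{-1/10}$, then $\alpha\leq n^{1/10}$ and $tR\geq1$, and Lemma \ref{switch} applies.

Otherwise put $u=\min(1,\alpha nt^2)$ and $m=\lceil L^{\gamma/2}/u\rceil$. Then $m\leq n/2$ and
\[ \alpha m^2t^2\leq4L^\gamma\max(\alpha t^2,s^{-2})\leq4L^{-\gamma}. \]
Apply Lemma \ref{steps} with $j=n-m$ and $N=\lceil2/\gamma\rceil$, and then Lemma \ref{onestep}. This gives
\[ |\psi(s)|\leq2\,\ee|g_{\lambda(n-m)}(t)|^{m-2N}+O(L^{-2})\leq2e^{-cu(m-2N)}+O(L^{-2}). \]
Since $um\geq L^{\gamma/2}$, we have proved \eqref{decay}.

Use \eqref{esseen} with $G=\Phi$ and $S=\epsilon\sigma/\alpha$, which lies between $\epsilon L/2$ and $L$. By Lemma \ref{low2}, the range $|s|\leq L^\gamma$ contributes $O(\kappa+1/n+L^{-7/5})$. By \eqref{decay}, the rest of the integral is $O(L^{-2}\log L)$. Hence $\Kol(T)=O(1/L)$, which is the upper bound.

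For the lower bound, fix a smooth function $a\geq0$, not identically zero, with support in $(0,1)$. Let $f(x)=\int e^{isx}a(s)\,ds$ and let $Z$ be standard normal. Integration by parts gives $|\ee f(T)-\ee f(Z)|\leq\Kol(T)\int|f'|$. On the other hand, Lemma \ref{low2} gives
\[ \ee f(T)-\ee f(Z)=\int e^{-s^2/2}\Big(\frac{s^4}{6n}-\frac{i\kappa s^3}6\Big)a(s)\,ds+O(L^{-3/2}). \]
Taking real and imaginary parts shows that $\Kol(T)\geq c(1/n+\kappa)-O(L^{-3/2})$. Finally,
\[ \frac1n+\kappa\geq\frac1n+\frac{\alpha-1}{n\sqrt\alpha}\geq\frac1L, \]
so $\Kol(T)\geq c/(2L)$ if $L_0$ is large enough.
\end{proof}

\end{document}
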